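\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem*{hypothesis}{Hypothesis (H)}

\title[Cotlar's ergodic theorem below $L\log L$]
{Cotlar's ergodic theorem with arithmetic weights\\ below $L\log L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ergodic Hilbert transform with M\"obius weights converges almost everywhere on
$L(\log\log L)^2$. The main step is a Matom\"aki--Radziwi\l\l{} theorem for arbitrary sets of
shifts of more than polylogarithmic size. Along the primes we reach $L\log\log L$, assuming that
the Hardy--Littlewood formula has at most polylogarithmically many exceptions.
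\end{abstract}

\maketitle

\section{Introduction}
Consider a $\sigma$-finite measure space $(X,\mathcal B,\nu)$ with an invertible measure preserving
map $S$. By Cotlar's theorem \cite{cot}, the sums $\sum_{1\le\abs n\le N}f(S^nx)/n$ converge almost
everywhere whenever $f\in L^r(\nu)$ and $1\le r<\infty$. Mirek and Trojan \cite{MT} proved the
analogue along the set of primes $\PP$ for $r>1$. The endpoint is lost because the circle method
gives information in $\ell^2$, which must then be interpolated. The same happens for the M\"obius
function $\mu$, where Davenport's estimate \cite{dav} covers $r>1$ (see \cite{AKLR,CW}).

We study how close to $L^1$ these results can be taken. Put
$\Phi_\alpha(t)=t(\log\log(e^e+t))^\alpha$, and write $f\in L(\log\log L)^\alpha$ if
$\Phi_\alpha(\abs f)$ is integrable.

\begin{theorem}\label{thm:1}
For every system $(X,\mathcal B,\nu,S)$ and every $f\in L(\log\log L)^2$ the series
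\[
\sum_{n=1}^\infty\frac{\mu(n)}{n}f(S^nx)
\]
converges almost everywhere.
\end{theorem}

If $f$ has height $M$, the scales below $M$ affect only a small set, and exponential sums control
the scales above a fixed power of $M$. About $\log M$ dyadic scales remain, and estimating them
trivially leads to $L\log L$. To do better one needs cancellation along the translates of a very
sparse set about which nothing is known. This is our main arithmetic result.

\begin{theorem}\label{thm:2}
Let $N\ge100$ and $2\le R\le N^{1/\log\log N}$. For every set $F\subset\{1,\dots,N\}$ with at
least $R$ elements,
\[
\frac1N\sum_{n=1}^N\Big|\frac1{\abs F}\sum_{h\in F}\mu(n+h)\Big|\le C\,\frac{\log\log N}{\log R},
\]
where $C$ is an absolute constant.
\end{theorem}

In particular, fix $\delta\in(0,1)$ and let $N$ be large. For any sequence $G$ bounded by $1$, at
most $(\log N)^{C'/\delta}$ shifts $1\le h\le N$ satisfy
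$\abs{\sum_{n\le N}G(n)\mu(n+h)}\ge\delta N$. Indeed, one may take for $F$ those shifts for which
the sum lies in a given quadrant.

For the primes we fall short of an unconditional result. The proof of Theorem \ref{thm:2} discards
the integers that have no small prime factor, and we have to replace it by an assumption. Let
$\vartheta(n)=\log\abs n$ if $\abs n\in\PP$, and $\vartheta(n)=0$ otherwise. Let $c_q$ be the
Ramanujan sum and $\mathfrak S(h)=\prod_p\big(1+c_p(h)(p-1)^{-2}\big)$.

\begin{hypothesis}
There is $B>0$ such that for large $N$, and all but at most $(\log N)^B$ integers $1\le h\le N$,
\[
\max_{1\le x\le N}\Big|\sum_{1\le n\le x}\vartheta(n)\vartheta(n+h)-\mathfrak S(h)x\Big|
\le N(\log N)^{-40}.
\]
\end{hypothesis}

This follows from the usual quantitative Hardy--Littlewood conjecture, but it asserts nothing about
any particular $h$. For the known square root bound on the exceptional set see \cite{LL}.

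\begin{theorem}\label{thm:3}
Assume \textup{(H)}. For every system $(X,\mathcal B,\nu,S)$ and every $f\in L\log\log L$ the limit
\[
\lim_{N\to\infty}\sum_{p\in\pm\PP,\ \abs p\le N}\frac{f(S^px)}{p}\log\abs p
\]
exists almost everywhere.
\end{theorem}

Theorems \ref{thm:1} and \ref{thm:3} come from maximal inequalities on $\ZZ$. As in \cite{MT}, we
allow any kernel $K\in C^1(\RR\setminus\{0\})$ with
\begin{equation}\label{eq:size}
\abs x\abs{K(x)}+\abs x^2\abs{K'(x)}\le1\qquad(\abs x\ge1).
\end{equation}
For the primes we also require
\begin{equation}\label{eq:canc}
\sup_{\lambda\ge1}\Big|\int_{1\le\abs x\le\lambda}K(x)\,dx\Big|\le1 .
\end{equation}
For a finitely supported function $f$ on $\ZZ$ set
\[
T_\mu^*f(n)=\sup_N\Big|\sum_{m=1}^N\mu(m)K(m)f(n-m)\Big|,\qquad
T_\PP^*f(n)=\sup_N\Big|\sum_{1\le\abs m\le N}\vartheta(m)K(m)f(n-m)\Big|.
\]

\begin{theorem}\label{thm:4}
Let $\lambda>0$.
\begin{enumerate}
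\item[(i)] If $K$ satisfies \eqref{eq:size}, then
$\abs{\{T_\mu^*f>\lambda\}}\le C\sum_n\Phi_2(\abs{f(n)}/\lambda)$.
\item[(ii)] If \textup{(H)} holds and $K$ satisfies \eqref{eq:size} and \eqref{eq:canc}, then
$\abs{\{T_\PP^*f>\lambda\}}\le C\sum_n\Phi_1(\abs{f(n)}/\lambda)$.
\end{enumerate}
\end{theorem}

The new ingredient is Proposition \ref{prop:1}. For a bilinear sequence with one short variable, it
bounds the average over an arbitrary set by averages over arithmetic progressions, which can be
studied with Dirichlet characters. The use of small prime factors goes back to K\'atai \cite{kat}
(see also \cite{BSZ}). Our use of Ramar\'e's identity and of Dirichlet polynomials follows
Matom\"aki and Radziwi\l\l{} \cite{MR}. The comparison of height with scale is modelled on Seeger,
Tao and Wright \cite{STW} and on Urban and Zienkiewicz \cite{UZ}.

When $F$ is an interval, cancellation was proved in \cite{MR} as soon as $\abs F\to\infty$.
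Progressions are treated in \cite{KMT}, and correlations averaged over an interval of shifts in
\cite{MRT}. Results for fixed shifts, such as \cite{tao}, do not cover shifts as large as $N$. For
a general set $F$, exponential sums and Plancherel's theorem need $\abs F\ge N^{1/2+\epsilon}$,
whereas Theorem \ref{thm:2} needs only $\log\abs F/\log\log N\to\infty$.

The earlier endpoint results along the primes concern averages. They can diverge on $L^1$, by
LaVictoire \cite{lav}, and they converge on $L(\log L)^2\log\log L$, by Trojan \cite{tro}. Lacey,
Mousavi and Rahimi \cite{LMR} removed one logarithm using the generalized Riemann hypothesis. We do
not claim that our classes are optimal, and we do not know whether Theorem \ref{thm:1} holds on
$L^1$.

We write $A\lesssim B$ for $A\le CB$. The constants are absolute, except that in the proof of
Theorem \ref{thm:4}(ii) they may depend on those in (H). Additive convolution is denoted by $*$
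and Dirichlet convolution by $\star$. We put $e(\xi)=e^{2\pi i\xi}$ and
$\hat f(\xi)=\sum_nf(n)e(n\xi)$. The letter $p$ denotes a prime, $\varphi$ is Euler's function,
$\tau$ is the divisor function, and $P^+(q)$ is the largest prime factor of $q$, with $P^+(1)=1$.

\section{Preliminaries}
We use the generalized Riemann hypothesis: no Dirichlet $L$-function vanishes in $\Re s>1/2$. It
was proved recently by a construction of Alp\"oge, shortened by Sernau; the written account is Liu's
preprint \cite[Theorem 1.1]{liu}. We need three standard consequences. The first two follow from
the explicit formula (see \cite[Chapter 5]{IK}). If $\chi$ is a character modulo $q$, $u\in\RR$ and
$2\le A\le A'\le2A$, then
\begin{equation}\label{eq:grh}
\Big|\sum_{A<p\le A'}\chi(p)p^{iu}\Big|
\lesssim\frac{\delta_\chi A}{1+\abs u}+A^{1/2}\log^2\big(qA(2+\abs u)\big),
\end{equation}
where $\delta_\chi$ is $1$ for the principal character and $0$ otherwise. If $(a,q)=1$ and
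$x\ge2$, then
\begin{equation}\label{eq:ap}
\sum_{p\le x,\ p\equiv a\ (q)}\log p=\frac{x}{\varphi(q)}+O(x^{1/2}\log^2x).
\end{equation}
The third is due to Baker and Harman \cite{BH}, who obtain the exponent $3/4+\epsilon$:
\begin{equation}\label{eq:bh}
\sup_\xi\Big|\sum_{1\le n\le x}\mu(n)e(n\xi)\Big|\lesssim x^{4/5}.
\end{equation}
We also use the upper bound sieve and the fundamental lemma \cite[Chapter 6]{IK}, and the mean value
theorem \cite[Theorem 6.4]{mon}: for $T\ge1$,
\begin{equation}\label{eq:mvt}
\sum_{\chi\bmod q}\int_{-T}^T\Big|\sum_{m\le M}c(m)\chi(m)m^{iu}\Big|^2du
\lesssim(qT+M)\sum_{m\le M}\abs{c(m)}^2 .
\end{equation}
The next two lemmas are known. They come from \cite{SV} and \cite{SW}, respectively.

\begin{lemma}\label{lem:1}
Let $c$ be supported in $(Y,4Y]$, let $h>0$ and $U=1+Y/h$. Then
\[
\int_\RR\Big|\sum_{x<n\le x+h}c(n)\Big|^2dx
\lesssim\frac{h^2}{Y}\int_\RR\Big|\sum_nc(n)n^{iu}\Big|^2\min(1,U^2u^{-2})\,du .
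\]
\end{lemma}
\begin{proof}
Let $C(x)=\sum_{n\le x}c(n)$. For $v>0$, Plancherel's theorem in the variable $\log x$ gives
\[
\int_0^\infty\abs{C(xe^v)-C(x)}^2dx
\lesssim Y\int_\RR\Big|\sum_nc(n)n^{iu}\Big|^2\min(v,\abs u^{-1})^2du .
\]
Suppose $h\le Y/2$. Compare both $C(x)$ and $C(x+h)$ with $C(w)$, and average over
$w\in[x+h,x+2h]$. The left side of the lemma is then at most a constant times
\[
\frac1h\int_{Y/2}^{5Y}\int_x^{x+2h}\abs{C(w)-C(x)}^2dw\,dx
\lesssim\sup_{0<v\le4h/Y}\int_0^\infty\abs{C(xe^v)-C(x)}^2dx,
\]
which suffices. If $h>Y/2$, cut the window into $\lceil2h/Y\rceil$ equal parts and use Minkowski's
inequality.
\end{proof}

\begin{lemma}\label{lem:2}
Suppose $g_l\ge0$ and $\abs{\{g_l>\lambda\}}\le a_l/\lambda$ for all $\lambda>0$. If
$\epsilon_l>0$ and $\sum_l\epsilon_l\le1$, then
\[
\Big|\Big\{\sum_lg_l>2\Big\}\Big|\le\sum_la_l\big(2+\log(1/\epsilon_l)\big).
\]
\end{lemma}
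\begin{proof}
The sets $\{g_l>1\}$ have total measure at most $\sum_la_l$. The parts where $g_l\le\epsilon_l$ add
up to at most $1$. The remaining part of $g_l$ has integral at most $a_l(1+\log(1/\epsilon_l))$,
and we apply Chebyshev's inequality.
\end{proof}

\section{Maximal functions on $\ZZ$}
Call a function $g\ge0$ on $\ZZ$ \emph{$(N,R)$-spread} if it is supported in an interval of length
$N$ and $\norm g_\infty\le\norm g_1/R$. If also $\norm g_1=1$, its autocorrelation
$\rho(h)=\sum_yg(y+h)g(y)$ is even and satisfies
\begin{equation}\label{eq:rho}
0\le\rho\le1/R,\qquad\sum_h\rho(h)=1,\qquad\rho(h)=0\ \text{ for }\abs h>N .
\end{equation}

\subsection{$\ell^2$-estimates}
Let $2\le A\le N$ and $\mathcal P\subset\PP\cap(A,2A]$. Put $H=\lceil4A\rceil$, and for $t\in\ZZ$
let $\sigma_t=H^{-1}\sum_{l=1}^H\ind{\{lt\}}$.

\begin{proposition}\label{prop:1}
Let $\beta$ be finitely supported on the positive integers and $\gamma=\ind{\mathcal P}\star\beta$.
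If $g$ is $(N,R)$-spread and $\norm g_1=1$, then
\[
\norm{\gamma*g}_2^4\lesssim A\norm\beta_2^2
\Big(\frac AR\norm\gamma_2^2+(\log N)\max_{1\le t\le N/A}\norm{\gamma*\sigma_t}_2^2\Big).
\]
\end{proposition}
\begin{proof}
Let $w(t)=\sum_{p\in\mathcal P}\rho(pt)$ and $\Psi=\hat w$. Since $\hat\rho=\abs{\hat g}^2$,
\[
\Psi(\xi)=\sum_{p\in\mathcal P}\frac1p\sum_{a=1}^p\Big|\hat g\Big(\frac{\xi+a}{p}\Big)\Big|^2 .
\]
Thus $\Psi\ge0$, and every bounded $1$-periodic function $G$ satisfies
\begin{equation}\label{eq:fold}
\sum_{p\in\mathcal P}\int_0^1\abs{\hat g(\xi)}^2G(p\xi)\,d\xi=\int_0^1\Psi(\xi)G(\xi)\,d\xi .
\end{equation}
We have $\hat\gamma(\xi)=\sum_{p\in\mathcal P}\hat\beta(p\xi)$ and $\abs{\hat g}\le1$. For
$\epsilon>0$ the Cauchy--Schwarz inequality therefore gives
\begin{align*}
\norm{\gamma*g}_2^4
&\le\Big(\sum_{p\in\mathcal P}\int_0^1\abs{\hat g(\xi)\hat\beta(p\xi)\hat\gamma(\xi)}\,d\xi\Big)^2\\
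&\le\Big(\sum_{p\in\mathcal P}\int_0^1
\frac{\abs{\hat g(\xi)}^2\abs{\hat\beta(p\xi)}^2}{\Psi(p\xi)+\epsilon}\,d\xi\Big)
\Big(\int_0^1\abs{\hat\gamma(\xi)}^2\sum_{p\in\mathcal P}\big(\Psi(p\xi)+\epsilon\big)\,d\xi\Big).
\end{align*}
By \eqref{eq:fold} the first factor is at most $\norm\beta_2^2$. In the second we let
$\epsilon\to0$. As $\Psi\ge0$, we may replace the primes by all integers:
\[
\sum_{p\in\mathcal P}\Psi(p\xi)\le2\sum_{\abs a<H}\Big(1-\frac{\abs a}{H}\Big)\Psi(a\xi)
=2H\sum_tw(t)\abs{\hat\sigma_{\abs t}(\xi)}^2 .
\]
Hence
\[
\norm{\gamma*g}_2^4\le2H\norm\beta_2^2\sum_tw(t)\norm{\gamma*\sigma_{\abs t}}_2^2 .
\]
By \eqref{eq:rho}, $w$ is non-negative, it vanishes for $\abs t>N/A$, and $w(0)\lesssim A/R$. An
integer $0<\abs h\le N$ has $O(\log N)$ prime factors, so $\sum_{t\ne0}w(t)\lesssim\log N$.
\end{proof}

We now introduce the sequences to which this will be applied. Let $N$ be large, and let
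\[
L=\log N,\qquad P=L^{100},\qquad P^2\le Q\le N^{1/(100\log L)} .
\]
Let $\omega(m)$ be the number of distinct primes in $\mathcal S=\PP\cap(P,Q]$ that divide $m$, and
put $b(m)=-\mu(m)/(1+\omega(m))$. Since $\omega(pm)\le1+\omega(m)$,
\begin{equation}\label{eq:point}
\ind{\mathcal S}\star\abs b\le1 .
\end{equation}

\begin{proposition}\label{prop:2}
Let $P\le A<A'\le\min(2A,Q)$ and $N/L\le M\le N$. Let $\mathcal P=\PP\cap(A,A']$ and
$\beta=b\ind I$, where $I\subset(M/A,2M/A]$ is an interval. Then
$\gamma=\ind{\mathcal P}\star\beta$ satisfies
\[
\norm{\gamma*\sigma_t}_2^2\lesssim NL^{-17}\qquad(1\le t\le N/A).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:point}, the $O(L)$ primes that divide $t$ contribute to $\gamma$ a sequence of squared
$\ell^2$ norm $O(LN/A)$. This is acceptable, so we delete them from $\mathcal P$. Sorting the
integers by their greatest common divisor with $t$, we get
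\[
\norm{\gamma*\sigma_t}_2^2=\sum_{dq=t}\norm{\gamma_d*\sigma_q}_2^2,\qquad
\gamma_d(n)=\gamma(dn)\ind{(n,q)=1}.
\]
Put $Y=M/d$. The sequence $\gamma_d$ is bounded by $1$ and supported in $(Y,4Y]$, so the terms with
$d>N^{1/2}$ contribute $O(\tau(t)N^{1/2})$. As $\sum_{d\mid t}1/d\lesssim L$, it remains to prove
\begin{equation}\label{eq:goal}
\norm{\gamma_d*\sigma_q}_2^2\lesssim YL^{-18}\qquad(d\le N^{1/2}).
\end{equation}
In this range $Y/A\ge N^{1/3}$.

By orthogonality of characters,
\[
\norm{\gamma_d*\sigma_q}_2^2=\frac1{q\varphi(q)H^2}\sum_{\chi\bmod q}
\int_\RR\Big|\sum_{x<n\le x+qH}\gamma_d(n)\chi(n)\Big|^2dx .
\]
No prime of $\mathcal P$ divides $d$. Hence $\sum_n\gamma_d(n)\chi(n)n^{iu}$ is the product of
\[
D_1(\chi,u)=\sum_{p\in\mathcal P}\chi(p)p^{iu}\qquad\text{and}\qquad
D_2(\chi,u)=\sum_m\beta(dm)\chi(m)m^{iu}.
\]
With $U=1+Y/(qH)$, Lemma \ref{lem:1} and the bound $q/\varphi(q)\lesssim L$ give
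\begin{equation}\label{eq:dir}
\norm{\gamma_d*\sigma_q}_2^2\lesssim\frac LY\sum_{\chi\bmod q}
\int_\RR\abs{D_1D_2}^2\min(1,U^2u^{-2})\,du .
\end{equation}
Since $q\le N/(Ad)\le LY/A$, we have $qU\lesssim LY/A$. Applying \eqref{eq:mvt} on dyadic ranges of
$u$, we obtain
\[
\sum_{\chi\bmod q}\int_\RR\abs{D_2}^2\min(1,U^2u^{-2})\,du\lesssim L(Y/A)^2 .
\]
On the range $\abs u>N^2$ the same computation gains a factor $U/N^2\lesssim1/N$, so the trivial
bound $\abs{D_1}\lesssim A$ is enough there. For $\abs u\le N^2$, \eqref{eq:grh} gives
$\abs{D_1}\lesssim AL^{-10}$, unless $\chi$ is principal and $\abs u\le L^{10}$. Apart from this
last case, the contribution to \eqref{eq:dir} is therefore $O(YL^{-18})$.

In the last case the cancellation comes from $D_2$. We have
\[
b(dm)\ind{(m,q)=1}=-\mu(d)\int_0^1v^{\omega(d)}\mu(m)v^{\omega(m)}\ind{(m,t)=1}\,dv .
\]
Comparing Euler factors shows that $\mu(m)v^{\omega(m)}\ind{(m,t)=1}=(\mu\star\psi)(m)$. Here
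$0\le\psi\le1$, and $\psi$ is supported on the integers whose prime factors lie in $\mathcal S$ or
divide $t$. Let $\eta=1-1/\log Q\ge4/5$. By \eqref{eq:bh} at $\xi=0$,
\[
\Big|\sum_{m\le x}(\mu\star\psi)(m)\Big|
\lesssim x^\eta\prod_{p\le Q\text{ or }p\mid t}(1-p^{-\eta})^{-1}\lesssim x^\eta L^3 .
\]
We used that $p^{-\eta}\le e/p$ for $p\le Q$, and that $p^{-\eta}\le e/Q$ for the $O(L)$ larger
primes dividing $t$. Moreover
\[
(Y/A)^{\eta-1}\le N^{-1/(3\log Q)}\le L^{-33}.
\]
Partial summation now gives $\abs{D_2}\lesssim(Y/A)L^{-20}$ for principal $\chi$ and
$\abs u\le L^{10}$. This case contributes $O(YL^{-29})$ to \eqref{eq:dir}, and \eqref{eq:goal}
follows.
\end{proof}

\subsection{$\ell^1$-theory}

\begin{proposition}\label{prop:3}
Let $N\ge100$ and $2\le R\le N^{1/\log\log N}$. For every interval $J\subset[1,N]$ and every
$(N,R)$-spread function $g$,
\[
\norm{(\mu\ind J)*g}_1\lesssim N\frac{\log\log N}{\log R}\norm g_1 .
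\]
\end{proposition}
\begin{proof}
Normalize $\norm g_1=1$ and take $Q=R^{1/100}$. We may assume that $N$ is large and $Q\ge P^2$,
since otherwise the trivial bound $N$ suffices.

Suppose that $\omega(n)\ge1$ and that $p^2\nmid n$ for all $p\in\mathcal S$. Then
$\mu(n)=(\ind{\mathcal S}\star b)(n)$, which is Ramar\'e's identity. By the upper bound sieve, the
number of other integers $n\le N$ is
\[
\lesssim N\frac{\log P}{\log Q}+\frac NP\lesssim N\frac{\log L}{\log R}.
\]
In view of \eqref{eq:point}, we may replace $\mu$ by $\ind{\mathcal S}\star b$.

Cut $(P,Q]$ into $O(L^2)$ intervals $(A,A']$ with $A'\le(1+1/L)A$. For $p\in(A,A']$, replace the
condition $pm\in J$ by $Am\in J\cap(N/L,N]$. This affects only integers $pm$ within $O(N/L)$ of $0$
or of an endpoint of $J$. By \eqref{eq:point}, the total error in $\ell^1$ is $O(N/L)$. After a
dyadic decomposition in $Am$, we are left with $O(L^3)$ sequences $\gamma$ as in Proposition
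\ref{prop:2}.

For each of them $A\norm\beta_2^2\lesssim N$ and $\norm\gamma_2^2\lesssim N$, while
$A/R\le L^{-16}$. Propositions \ref{prop:1} and \ref{prop:2} give
$\norm{\gamma*g}_2^4\lesssim N^2L^{-16}$. The support of $\gamma*g$ has length $O(N)$, so
$\norm{\gamma*g}_1\lesssim NL^{-4}$. All these sequences together contribute $O(N/L)$.
\end{proof}

Theorem \ref{thm:2} follows by applying Proposition \ref{prop:3} with $2N$ in place of $N$,
$J=[1,2N]$ and $g=\ind{-F}$.

\subsection{Maximal function with M\"obius weights}\label{sec:mob}

\begin{lemma}\label{lem:3}
Let $N$ be a positive integer and let $\kappa$ be supported in $[-N,N]$. Suppose that
$\norm{\kappa*g}_1\le\delta\norm g_1$ for all $(N,R)$-spread $g$. If $0\le f\le2^k$, then
\[
\abs{\kappa*f}\le u+2^{k+2}R\norm\kappa_\infty
\]
for some function $u\ge0$ with $\norm u_1\le\delta\norm f_1$.
\end{lemma}
\begin{proof}
Partition $\ZZ$ into blocks $I$ of $N$ consecutive integers. If $\norm{f\ind I}_1\ge2^kR$, then
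$f\ind I$ is $(N,R)$-spread. Let $u$ be the sum of $\abs{\kappa*(f\ind I)}$ over these blocks. At
any point at most four of the other blocks contribute, each by at most $2^kR\norm\kappa_\infty$.
\end{proof}

The following reductions serve for both parts of Theorem \ref{thm:4}. Since
$\Phi_\alpha(2t)\lesssim\Phi_\alpha(t)$, it suffices to treat $f\ge0$ with $\lambda$ equal to one
large constant. Fix a large integer $k_0$ and write
\[
f=f^\flat+\sum_{k>k_0}f_k,\qquad f^\flat=f\ind{\{f\le2^{k_0}\}},\qquad
f_k=f\ind{\{2^{k-1}<f\le2^k\}} .
\]
Then
\[
\norm f_1+\sum_{k>k_0}(\log k)^\alpha\norm{f_k}_1\lesssim\sum_n\Phi_\alpha(f(n)).
\]
The set $\Omega=\bigcup_k(\operatorname{supp}f_k+[-2^k,2^k])$ contains $O(\norm f_1)$ integers.

For $j\ge0$ let $K_j$ be the restriction of $K$ to $2^j<\abs x\le2^{j+1}$. Its total variation is
$O(2^{-j})$, so on each half-line it is a combination of indicators of intervals with total mass
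$O(2^{-j})$. We shall apply Lemma \ref{lem:3} to $f_k$ with
\begin{equation}\label{eq:choice}
N=2^{j+1},\qquad R=2^{(j-k)/2},\qquad j\ge k+D\log_2k,\qquad\norm\kappa_\infty\lesssim j2^{-j},
\end{equation}
where $D\ge10$ is a constant. The constant terms produced by the lemma are $O(j2^{-(j-k)/2})$.
Their sum over all these $j$ and $k$ is $O(1)$.

\begin{proof}[Proof of Theorem \ref{thm:4}\textup{(i)}]
Extend $\mu$ by zero to $\ZZ$, and put $\kappa_j=\mu K_j$. The function $T_\mu^*f$ is at most
$\sum_j\abs{\kappa_j*f}$ plus a multiple of the Hardy--Littlewood maximal function, which is of
weak type $(1,1)$. Take $D=10$. We divide the terms $\kappa_j*f_k$ into four ranges.

If $j<k$, the term vanishes outside $\Omega$. The terms with $k\le j<k+D\log_2k$ have total
$\ell^1$ norm $O(\norm{f_k}_1\log k)$.

If $k+D\log_2k\le j<8k$, apply Proposition \ref{prop:3} with $\min(R,N^{1/\log\log N})$ in place of
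$R$. It shows that $\kappa_j$ satisfies the assumption of Lemma \ref{lem:3} with
\[
\delta\lesssim\frac{\log j}{j-k}+\frac{(\log j)^2}{j}.
\]
The sum of these numbers over the range is $O((\log k)^2)$.

What remains is $\sum_j\abs{\kappa_j*g_j}$, where $g_j=f^\flat+\sum_{k\le j/8}f_k$. We have
$\norm{g_j}_2^2\lesssim2^{j/8}\norm f_1$, and $\norm{\hat\kappa_j}_\infty\lesssim2^{-j/5}$ by
\eqref{eq:bh}. So this sum has squared $\ell^2$ norm $O(\norm f_1)$. Chebyshev's inequality in
$\ell^1$ and in $\ell^2$ completes the proof.
\end{proof}

\subsection{Maximal function along the primes}
From now on $K$ also satisfies \eqref{eq:canc}. Let
$\widetilde K_j=2^{-j}\ind{\{2^j<\abs x\le2^{j+1}\}}$. For a weight $w$ on $\ZZ$ and an interval
$\mathcal J$ of non-negative integers put
\[
G_{\mathcal J}[w]f=\sup_l\Big|\sum_{j\in\mathcal J,\ j\le l}(wK_j)*f\Big|
+\sup_{j\in\mathcal J}\abs{(w\widetilde K_j)*f}.
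\]
This is subadditive in $w$, $f$ and $\mathcal J$, and $T_\PP^*f\le G_{[0,\infty)}[\vartheta]f$ for
$f\ge0$. If $w$ has period $q$, let $\langle w\rangle$ be the mean of $\abs w$. Let
$\norm w_{(r)}$ be the norm of the operator $F\mapsto q^{-1}\sum_yw(\cdot-y)F(y)$ on
$L^r(\ZZ/q\ZZ)$, and put $r'=r/(r-1)$. The next lemma is a variant of the sampling principles in
\cite{MSW,MT}.

\begin{lemma}\label{lem:4}
Let $w$ have period $q\le2^{j_0}$. Then $G_{[j_0,\infty)}[w]$ is of weak type $(1,1)$ with constant
$O(\langle w\rangle)$. For $1<r\le2$ its norm on $\ell^r$ is
$O(r'\norm w_{(r)}+q2^{-j_0}\langle w\rangle)$.
\end{lemma}
\begin{proof}
In the sum $\sum_yw(x-y)K_j(x-y)f(y)$, replace $K_j(x-y)$ by
$K_j(q\lfloor x/q\rfloor-q\lfloor y/q\rfloor)$, and do the same for $\widetilde K_j$. The argument
moves by less than $q$, and both kernels have variation $O(2^{-j})$. So the total error is
dominated by the convolution of $\abs f$ with a sequence of $\ell^1$ norm
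$O(q2^{-j_0}\langle w\rangle)$. We are left with $G_{[j_0,\infty)}[q\ind{q\ZZ}](Vf)$, where
\[
Vf(x)=\frac1q\sum_{\lfloor y/q\rfloor=\lfloor x/q\rfloor}w(x-y)f(y).
\]
The operator $V$ has norm $\langle w\rangle$ on $\ell^1$ and $\norm w_{(r)}$ on $\ell^r$. On each
residue class modulo $q$, the operator $G_{[j_0,\infty)}[q\ind{q\ZZ}]$ is controlled by the
Hardy--Littlewood maximal function and the maximal singular integral with kernel $qK(q\,\cdot)$.
Half of this kernel satisfies \eqref{eq:size} and \eqref{eq:canc}. By Calder\'on--Zygmund theory
\cite{ste}, both operators have weak $(1,1)$ constant $O(1)$ and $\ell^r$ norm $O(r')$.
\end{proof}

We compare $\vartheta$ with the sifted weight
\[
W_z(n)=\prod_{p\le z}\frac{p}{p-1}\ind{p\nmid n}.
\]
The large scales are handled by the following estimate. It does not use (H), and it is proved in
Appendix \ref{apx}.

\begin{proposition}\label{prop:4}
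Let $k>k_0$, $z=k^{70}$ and $r=1+1/k$. Then $G_{[k^{20},\infty)}[\vartheta-W_z]$ has norm $O(1)$ on
$\ell^r$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:4}\textup{(ii)}]
The operator $T_\PP^*$ is bounded on $\ell^2$ by \cite[Theorem 2]{MT}, so
$\norm{T_\PP^*f^\flat}_2^2\lesssim\norm f_1$. For each $k>k_0$ put $z=k^{70}$ and
$E=\vartheta-W_z$. Outside $\Omega$,
\[
T_\PP^*f_k\le G_{[k,\infty)}[W_z]f_k+G_{[k,k^{20})}[E]f_k+G_{[k^{20},\infty)}[E]f_k .
\]
We sum each of the three terms over $k$.

\medskip\noindent\textbf{The sifted weight.}
Let $y=k/10$, and let $d$ run over the products of distinct primes from $(y,z]$. Then
\[
W_z=\Big(\prod_{y<p\le z}\frac p{p-1}\Big)\sum_d\frac{\mu(d)}dw_d,\qquad w_d=dW_y\ind{d\ZZ},
\]
and the product is $O(1)$. The weight $w_d$ has mean $1$ and period at most $4^yd=2^{k/5}d$.

We claim that $G_{[k,\infty)}[w_d]$ has weak $(1,1)$ constant $O(d^{1/\log z})$. If $d\le2^{k/2}$,
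this follows from Lemma \ref{lem:4}. Otherwise apply that lemma with
$j_0=\lceil\log_2d\rceil+k$. Only $O(k)$ smaller scales give non-zero kernels, each of $\ell^1$
norm $O(\log k)$. Since $k^2\lesssim d^{1/\log z}$ for such $d$, the claim follows.

Now apply Lemma \ref{lem:2} to the functions $d^{-1}G_{[k,\infty)}[w_d]f_k$, with
$\epsilon_{k,d}=(kd)^{-2}$. We have $\log(kd)\lesssim d^{1/\log z}\log k$ and
\[
\sum_dd^{-1+2/\log z}\le\prod_{y<p\le z}\Big(1+\frac{e^2}p\Big)\lesssim1 .
\]
Thus $\sum_kG_{[k,\infty)}[W_z]f_k=O(1)$ outside a set of $O(\sum_k\norm{f_k}_1\log k)$ integers.

\medskip\noindent\textbf{The intermediate scales.}
Let $k\le j<k^{20}$ and $N=2^{j+1}$, and let $\kappa$ be $EK_j$ or $E\widetilde K_j$. Then
$\norm\kappa_\infty\lesssim j2^{-j}$. Chebyshev's bound and the upper bound sieve give
$\norm\kappa_1\lesssim1$. Take $D=40B+160$. The scales $j<k+D\log_2k$ cost
$O(\norm{f_k}_1\log k)$ in $\ell^1$.

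For the other scales, let $\mathfrak S_z(h)$ be the part of the product $\mathfrak S(h)$ over
$p\le z$. For $1\le x,h\le N$, each of the sums
\[
\sum_{1\le n\le x}W_z(n)W_z(n+h),\qquad\sum_{1\le n\le x}\vartheta(n)W_z(n+h),\qquad
\sum_{1\le n\le x}W_z(n)\vartheta(n+h)
\]
equals $\mathfrak S_z(h)x+O(Nk^{-40})$. For odd $h$ this is trivial. For even $h$ it follows from
the fundamental lemma at level $N^{1/10}$ and from \eqref{eq:ap}, because
$\log N/\log z\gtrsim k/\log k$. As $h$ has $O(j)$ prime factors,
\[
\abs{\mathfrak S(h)-\mathfrak S_z(h)}\lesssim jz^{-1}\log z\lesssim k^{-40}.
\]
Hence (H) gives $\abs{\sum_{1\le n\le x}E(n)E(n+h)}\lesssim Nk^{-40}$, for all but $O(k^{20B})$
values of $h$. For the exceptional values, and for $h=0$, we use $\abs E\lesssim k^{20}$.

Let $J\subset[1,N]$ be an interval, and let $g$ be $(N,R)$-spread with $\norm g_1=1$. By
\eqref{eq:rho},
\[
\norm{(E\ind J)*g}_2^2=\sum_h\rho(h)\sum_{n,n+h\in J}E(n)E(n+h)
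\lesssim Nk^{-40}+\frac{Nk^{20B+40}}R .
\]
With $R$ as in \eqref{eq:choice}, this is $O(Nk^{-40})$. Negative $n$ are treated in the same way,
since $E$ is even. By the Cauchy--Schwarz inequality, $\kappa$ satisfies the assumption of Lemma
\ref{lem:3} with $\delta\lesssim k^{-20}$. There are fewer than $k^{20}$ scales. Together they cost
$O(\norm{f_k}_1)$ in $\ell^1$, besides the constant terms already summed in Section \ref{sec:mob}.

\medskip\noindent\textbf{The large scales.}
Let $u=G_{[k^{20},\infty)}[E]f_k$ and $r=1+1/k$. Then $u\le k^{-2}+k^{2/k}u^r$, and Proposition
\ref{prop:4} gives
\[
\norm{u^r}_1\lesssim\norm{f_k}_r^r\le2\norm{f_k}_1 .
\]
Summing over $k$ and applying Chebyshev's inequality completes the proof.
\end{proof}

\section{Dynamical systems}
We prove Theorems \ref{thm:1} and \ref{thm:3} together. Let $\mathcal H_Nf$ be the $N$th partial
sum in the theorem under consideration. Let $\alpha=2$ in the first case and $\alpha=1$ in the
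second, where we assume (H).

\begin{proposition}\label{prop:5}
For every $\lambda>0$,
\[
\nu\Big\{\sup_N\abs{\mathcal H_Nf}>\lambda\Big\}\lesssim\int_X\Phi_\alpha(\abs f/\lambda)\,d\nu .
\]
\end{proposition}
\begin{proof}
We use Calder\'on's transference \cite{cal}. Fix integers $M>N_0$ and put
$\phi_x(n)=f(S^{-n}x)\ind{\{\abs n\le M\}}$. Take $K(t)=1/t$. For $\abs n\le M-N_0$, the maximal
function of $\phi_x$ at $n$ is at least $\max_{N\le N_0}\abs{\mathcal H_Nf(S^{-n}x)}$. Applying
Theorem \ref{thm:4} to $\phi_x$ and integrating in $x$, we get
\[
(M-N_0)\,\nu\Big\{\max_{N\le N_0}\abs{\mathcal H_Nf}>\lambda\Big\}
\lesssim M\int_X\Phi_\alpha(\abs f/\lambda)\,d\nu .
\]
Let $M\to\infty$, and then $N_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:3}]
Suppose first that $f$ is bounded and integrable, so that $f\in L^2(\nu)$. Along the primes,
convergence is then given by \cite[Theorem 1]{MT}. For the M\"obius weights put $N_l=l^{10}$. By
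\eqref{eq:bh}, partial summation and the spectral theorem,
\[
\norm{\mathcal H_{N_{l+1}}f-\mathcal H_{N_l}f}_{L^2(\nu)}\lesssim l^{-2}\norm f_{L^2(\nu)} .
\]
So $\mathcal H_{N_l}f$ converges almost everywhere. For $N_l\le N\le N_{l+1}$ we have
$\abs{\mathcal H_Nf-\mathcal H_{N_l}f}\lesssim\norm f_\infty/l$, and hence the full sequence
converges.

Now let $f\in L(\log\log L)^\alpha$. We have convergence for $f\ind{\{\abs f\le m\}}$, so
Proposition \ref{prop:5} gives
\[
\nu\Big\{\limsup_{M,N\to\infty}\abs{\mathcal H_Nf-\mathcal H_Mf}>2\lambda\Big\}
\lesssim\int_{\{\abs f>m\}}\Phi_\alpha(\abs f/\lambda)\,d\nu .
\]
For every $\lambda>0$ the right side tends to zero as $m\to\infty$.
\end{proof}

\appendix
\section{Boundedness at large scales}\label{apx}
We prove Proposition \ref{prop:4}. Put $a_q=\mu(q)c_q/\varphi(q)$, so that
$W_z=\sum_{P^+(q)\le z}a_q$. Only squarefree $q$ occur below. We shall use the elementary bounds
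\begin{equation}\label{eq:ram}
\sum_{1\le n\le x}\abs{c_q(n)}\le\tau(q)x,\qquad
\sum_{P^+(q)\le Z}\frac{\mu(q)^2\tau(q)}{\varphi(q)}\lesssim(\log Z)^2\quad(Z\ge2).
\end{equation}
For integers $s\ge1$ and $j\ge k^{20}$ define
\[
v_s=\sum_{\substack{2^{s-1}<q\le2^s\\P^+(q)>z}}a_q,\qquad
E_j=\vartheta-W_z-\sum_{s\le j^{1/10}}v_s,\qquad J_s=\max(k^2,s).
\]
Then
\begin{equation}\label{eq:split}
G_{[k^{20},\infty)}[\vartheta-W_z]f\le
\sum_{j\ge k^{20}}\big(\abs{(E_jK_j)*f}+\abs{(E_j\widetilde K_j)*f}\big)
+\sum_{s\ge1}G_{[J_s^{10},\infty)}[v_s]f .
\end{equation}

\medskip\noindent\textbf{The first sum.}
We treat $K_j$; the argument for $\widetilde K_j$ is the same. By \eqref{eq:ram},
$\norm{E_jK_j}_1\lesssim j$. We claim that
\begin{equation}\label{eq:four}
\norm{\widehat{E_jK_j}}_\infty\lesssim2^{-j^{1/10}/2}.
\end{equation}
Put $N=2^j$ and write
\[
E_j=\Big(\vartheta-\sum_{q\le N^{1/10}}a_q\Big)
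+\sum_{\substack{2^{\lfloor j^{1/10}\rfloor}<q\le N^{1/10}\\P^+(q)>z}}a_q
-\sum_{\substack{q>N^{1/10}\\P^+(q)\le z}}a_q .
\]
By \eqref{eq:ram} and Rankin's trick with exponent $1/\log z$, the third term contributes
$O(N^{-1/(10\log z)}(\log z)^6)$. This is acceptable since $\log z\le4\log j$.

For the other two terms, note that
\[
\widehat{a_qK_j}(\xi)=\frac{\mu(q)}{\varphi(q)}\sum_{\substack{1\le a\le q\\(a,q)=1}}
\widehat{K_j}(\xi-a/q),\qquad
\abs{\widehat{K_j}(\xi)}\lesssim\frac1{1+N\operatorname{dist}(\xi,\ZZ)} .
\]
The fractions with $q\le N^{1/10}$ are $N^{-1/5}$-separated modulo $1$. Apart from the one nearest
to $\xi$, they contribute $O(N^{-7/10})$ in total. As $\varphi(q)\gtrsim q^{1/2}$, this settles the
second term.

Consider the first term. Suppose that $\abs{\xi-a/q}\le N^{-9/10}$ for a reduced fraction with
$q\le N^{1/10}$. By \eqref{eq:ap} and partial summation,
\[
\widehat{\vartheta K_j}(\xi)=\frac{\mu(q)}{\varphi(q)}\widehat{K_j}(\xi-a/q)+O(N^{-1/4}),
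\]
and the main term cancels against the nearest fraction. If there is no such fraction, the nearest
one contributes $O(N^{-1/10})$. In this case Dirichlet's theorem gives a reduced fraction with
$\abs{\xi-a/q}\le q^{-2}$ and $N^{1/10}<q\le N^{9/10}$. Vinogradov's estimate
\cite[Theorem 8.5]{nat} then yields
\[
\abs{\widehat{\vartheta K_j}(\xi)}
\lesssim\big(q^{-1/2}+N^{-1/5}+(q/N)^{1/2}\big)(\log N)^4\lesssim N^{-1/25}.
\]
This proves \eqref{eq:four}.

We have $r'=k+1\le2j^{1/20}$. By the Riesz--Thorin theorem, convolution with $E_jK_j$ has norm
$O(j2^{-j^{1/20}/2})$ on $\ell^r$. Hence the first sum in \eqref{eq:split} has norm $O(1)$.

\medskip\noindent\textbf{The second sum.}
Write each $q$ occurring in $v_s$ as $dp$, where $p=P^+(q)$. Fix $s$ and $d$, and put $Z=2^s/d$.
The primes that occur lie in $(Z/2,Z]$. If there are any, then $Z>z$ and $Z>P^+(d)$. Let
$m=\min(J_s^8,\lfloor Z\rfloor)$, and divide these primes into at most $2Z/m$ groups of at most $m$
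elements.

For one group $\mathcal G$, the weight $w=\sum_{p\in\mathcal G}a_{dp}$ has period
$q_0=d\prod_{p\in\mathcal G}p\le2^{J_s^9}$. Let $F$ be a function on $\ZZ/q_0\ZZ$, and let $F_p$ be
its normalized convolution with $a_{dp}$. Then $F_p(x)$ depends only on $x\bmod d$ and $x\bmod p$,
and it has mean zero in the second variable. Conditionally on $x\bmod d$, the functions $F_p$ are
therefore independent and centred. Symmetrization, Khintchine's inequality and \eqref{eq:ram} give
\[
\Big\|\sum_{p\in\mathcal G}F_p\Big\|_{r'}
\lesssim\sqrt{r'}\Big(\sum_{p\in\mathcal G}\norm{F_p}_{r'}^2\Big)^{1/2}
\lesssim\sqrt{km}\,\frac{\tau(d)}{\varphi(d)Z}\norm F_{r'} .
\]
By duality the same bound holds for $\norm w_{(r)}$. Also
$\langle w\rangle\lesssim m\tau(d)/(\varphi(d)Z)$ and $q_02^{-J_s^{10}}\le m^{-1/2}$.

Apply Lemma \ref{lem:4} to each group. The pair $(s,d)$ contributes to the norm of the second sum
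in \eqref{eq:split} at most a constant times
\[
k^{3/2}\frac{\tau(d)}{\varphi(d)}m^{-1/2}
\lesssim k^{3/2}\frac{\tau(d)}{\varphi(d)}\big(J_s^{-4}+Z^{-1/2}\big).
\]
We sum the first part over $d\le2^s$. In the second part we group the pairs by the integer $l$ with
$2^{l-1}<Z\le2^l$. Then $P^+(d)\le2^l$, and $d$ and $l$ determine $s$. By \eqref{eq:ram} the total
is at most a constant times
\[
k^{3/2}\Big(\sum_{s\ge1}s^2J_s^{-4}+\sum_{2^l>z}l^22^{-l/2}\Big)\lesssim k^{-1/2}.
\]
This completes the proof of Proposition \ref{prop:4}.\qed

\end{document}
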